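# A short proof that Hadamard triples generate spectral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay, Haussermann and Lai proved that the self-affine measure of every Hadamard triple in $\mathbb R^d$ has an orthonormal basis of exponentials. We give a short, self-contained proof by Noetherian induction on subgroups of the torus. It needs no separation condition, no quasi-product normal form, and neither the Cerveau–Conze–Raugi theorem nor the Lagarias–Wang tiling theorem. The spectrum obtained is a finite union of rational translates of one self-affine set of integer vectors.

## 1. Introduction

Let $R$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$, and put $S=R^T$. Let $B,L\subset\mathbb Z^d$ have $N$ elements each. Then $(R,B,L)$ is a *Hadamard triple* if the matrix
$$N^{-1/2}\big(e^{2\pi i\,\ell\cdot R^{-1}b}\big)_{\ell\in L,\ b\in B}$$
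is unitary. The self-affine measure $\mu=\mu(R,B)$ is the law of $\sum_{j\ge1}R^{-j}\omega_j$, where the $\omega_j$ are independent and uniform in $B$. A set $\Lambda$ is a *spectrum* of $\mu$ if $\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$.

**Theorem.** *For every Hadamard triple $(R,B,L)$, the measure $\mu(R,B)$ has a spectrum. More precisely, there are $n\geq1$, a finite set $L'\subset\mathbb Z^d$ containing $0$, and a finite set $A\subset\mathbb Q^d$ such that $A+\Lambda_0$ is a spectrum, where*
$$\Lambda_0=\bigcup_{p\ge0}\big(L'+S^nL'+\dots+S^{np}L'\big).\tag{$*$}$$

### Previous results

Jorgensen and Pedersen [JP] found the first singular non-atomic examples. Strichartz [St] proved spectrality under a non-vanishing hypothesis. Łaba and Wang [ŁW] settled the case $d=1$; see also [DJ1]. Dutkay and Jorgensen [DJ2] treated higher dimensions under a reducibility condition.

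The existence of a spectrum in general is the main theorem of Dutkay, Haussermann and Lai [DHL, Theorem 1.3], surveyed in [DLW]. To our knowledge theirs is the only previous proof. It has four stages.

1. A no-overlap property is derived from a theorem of He and Lau [HL].
2. A spectrum is constructed when $\mathcal Z=\{\xi:\widehat\mu(\xi+k)=0\text{ for all }k\in\mathbb Z^d\}$ is empty.
3. When $\mathcal Z\neq\emptyset$, the structure theorem of Cerveau, Conze and Raugi [CCR] is used to conjugate $(R,B)$ to a quasi-product form.
4. The measure is disintegrated, and the fibres are treated with the lattice tiling theorem of Lagarias and Wang [LW].

Stage 2 has since been reproved and generalized, for example in [LiW]. The main difficulty lies in stages 3 and 4.

### What is new

The contribution of this paper is the proof, which also yields the stated form of the spectrum. We never factor the measure. We keep $L^2(\mu)$ fixed and induct on the subgroup of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ from which frequencies are drawn. This removes stages 1 and 4 and the normal form.

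The obstruction to completeness is always a zero set of trigonometric polynomials (Lemma 2). Because of this, a direct argument about the stabilizer of an irreducible component (Lemma 3) replaces [CCR].

Several ingredients adapt known ideas:

- Lemma 1 is a relative version of the completeness criteria in [St] and [DHL, §4]. The choice of representatives in Proposition 5 also follows [DHL, §4].
- The isometries in (4) are those of [DJ3].
- Invariant sets are as in [CCR]. Attaching a piece of the spectrum to each of them goes back to [DJ1, DJ2].
- The periodization in Lemma 2 appears in [LiW].
- An and He [AH] use the Noetherian property for a different problem about self-affine tiles.

No result from these papers is assumed.

### Standard facts

Besides the Stone–Weierstrass theorem, we use two textbook facts.

**(F1)** Call a subset of $\mathbb T^d$ *algebraic* if it is the common zero set of a family of trigonometric polynomials. These are the closed sets of the Zariski topology, in which translations and $S:\mathbb T^d\to\mathbb T^d$ are continuous. By Hilbert's basis theorem, every nonempty family of algebraic sets has a minimal member. Every algebraic set is a finite union of irreducible components, none contained in the union of the others. An irreducible set covered by finitely many algebraic sets lies in one of them.

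**(F2)** Closed subgroups of $\mathbb T^d$, and their quotients by closed subgroups, are compact abelian Lie groups. Each is the product of a torus and a finite group. An endomorphism of a torus whose differential has determinant $\Delta\ne0$ has a kernel of order $|\Delta|$.

Topological terms refer to the usual topology unless marked "Zariski".

## 2. Setup

Translating $L$, we assume $0\in L$. We work in $L^2(\Omega)$, where $\Omega=B^{\mathbb N}$ has the uniform product measure. Put $x(\omega)=\sum_{j\geq1} R^{-j}\omega_j$, and for $\xi\in\mathbb R^d$ put
$$e_\xi=e^{2\pi i\,\xi\cdot x(\omega)},\qquad v_\xi=e^{2\pi i\,\xi\cdot\omega_1},\qquad m(\xi)=\int_\Omega v_\xi=\frac1N\sum_{b\in B}e^{2\pi i\,\xi\cdot b}.$$
Both $v_\xi$ and $m(\xi)$ depend only on $\xi$ modulo $\mathbb Z^d$. We identify subsets of $\mathbb T^d$ with $\mathbb Z^d$-periodic subsets of $\mathbb R^d$.

For $Y\subset\mathbb R^d$ and a subspace $\mathcal V$, write
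$$\mathcal H(Y)=\overline{\operatorname{span}}\{e_\xi:\xi\in Y\},\qquad \mathcal H_0=\mathcal H(\mathbb Z^d),\qquad Z(\mathcal V)=\{\xi\in\mathbb R^d:e_\xi\perp\mathcal V\}.$$
By Stone–Weierstrass, $f\mapsto f\circ x$ identifies $L^2(\mu)$ with $\mathcal H(\mathbb R^d)$.

Let $(Uf)(\omega_1,\omega_2,\dots)=f(\omega_2,\omega_3,\dots)$. Since $Rx(\omega)=\omega_1+x(\omega_2,\omega_3,\dots)$, and $\omega_1$ is independent of the other digits,
$$e_{S\xi}=v_\xi\,Ue_\xi,\tag{1}$$
$$\langle v_\xi Uf,\;v_\eta Ug\rangle=m(\xi-\eta)\langle f,g\rangle.\tag{2}$$
Put $D=-S^{-1}L\subset\mathbb R^d$. The Hadamard condition says that $\{v_{-t}\}_{t\in D}$ is an orthonormal basis for the functions of $\omega_1$. Hence
$$v_\xi=\sum_{t\in D}m(\xi+t)\,v_{-t}.\tag{3}$$
By (1) we have $e_\ell Uf=v_{S^{-1}\ell}\,U(e_{S^{-1}\ell}f)$, so (2) gives
$$\langle e_\ell Uf,\;e_{\ell'}Ug\rangle=\delta_{\ell\ell'}\langle f,g\rangle\qquad(\ell,\ell'\in L).\tag{4}$$

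**Powers.** Grouping the digits into blocks of length $n$ leaves $x$ and $\mu$ unchanged. It replaces $R,U,B,v_\xi,m$ by $R^n$, $U^n$ and
$$B_n=R^{n-1}B+\dots+B,\qquad v^{(n)}_\xi=e^{2\pi i\,\xi\cdot(R^{n-1}\omega_1+\dots+\omega_n)},\qquad m_n(\xi)=\prod_{j=0}^{n-1}m(S^j\xi).$$
Put $L_n=L+SL+\dots+S^{n-1}L$. Suppose that the digit strings of $\lambda=\sum S^i\ell_i$ and $\lambda'=\sum S^i\ell_i'$ first differ at $i=j$. Then $m_n(S^{-n}(\lambda-\lambda'))$ has the factor $m(S^{-1}(\ell_j-\ell_j'))=0$.

Thus the $N^n$ digit strings give orthonormal functions $v^{(n)}_{S^{-n}\lambda}$. It follows that $\#B_n=\#L_n=N^n$ and that $(R^n,B_n,L_n)$ is a Hadamard triple. We call it the $n$-th *power* of $(R,B,L)$. Formulas (1)–(4) apply to it.

**Definition.** A set $Y\subset\mathbb T^d$ is *$n$-invariant* if
$$S^n\eta\in Y\ \text{ and }\ m_n(\eta)\neq0\quad\Longrightarrow\quad\eta\in Y.$$
A closed subspace $\mathcal V\subset\mathcal H(\mathbb R^d)$ is *$n$-stable* if $U^n\mathcal V\subset\mathcal V$ and $e_k\mathcal V\subset\mathcal V$ for all $k\in\mathbb Z^d$. We say *invariant* or *stable* if the property holds for some $n\ge1$.

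Both properties pass from $n$ to its multiples. So, after passing to a power, we may take $n=1$ for any finite number of invariant sets and stable spaces. The whole torus is invariant. The space $\mathcal H_0$ is stable, because $Ue_k=e_{Sk}$ for $k\in\mathbb Z^d$.

## 3. Three lemmas

The first lemma says that completeness can be tested on exponentials. Let $T$ be the compact set $\{-\sum_{j\ge1}S^{-j}\ell_j:\ell_j\in L\}\subset\mathbb R^d$.

**Lemma 1.** *Let $Y\subset\mathbb T^d$ be nonempty, closed and $1$-invariant. Let $\mathcal V\subset\mathcal H(Y)$ be a closed subspace with $e_\ell U\mathcal V\subset\mathcal V$ for all $\ell\in L$. If $Y\cap T\cap Z(\mathcal V)=\emptyset$, then $\mathcal V=\mathcal H(Y)$.*

*Proof.* Let $P$ be the orthogonal projection onto $\mathcal V$. The continuous function $t\mapsto\max(\operatorname{dist}(t,Y),\|Pe_t\|)$ is positive on $T$. So it is at least some $\delta\in(0,1)$ there.

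Take a finite sum $f=\sum_jc_je_{\xi_j}$ with $\xi_j\in Y$. Truncating the series for $x$ after $n$ terms gives functions $f_n=\sum_jc_jv^{(n)}_{S^{-n}\xi_j}$ that converge uniformly to $f$.

For $\lambda\in L_n$ put $t_\lambda=-S^{-n}\lambda\in T$. By (3) and (1) for the $n$-th power,
$$f_n=\sum_{\lambda\in L_n}\alpha_\lambda v^{(n)}_{-t_\lambda}=\sum_{\lambda\in L_n}\alpha_\lambda\,e_\lambda U^ne_{t_\lambda},\qquad\text{where }\ \alpha_\lambda=\sum_jc_j\,m_n(S^{-n}\xi_j+t_\lambda).$$
If $\alpha_\lambda\ne0$, invariance gives $S^{-n}\xi_j+t_\lambda\in Y$ for some $j$. Take $n$ so large that all $|S^{-n}\xi_j|<\delta$. Then $\alpha_\lambda\neq0$ forces $\|Pe_{t_\lambda}\|\ge\delta$.

Iterating the hypothesis gives $e_\lambda U^n\mathcal V\subset\mathcal V$ for $\lambda\in L_n$. Hence $\sum_\lambda\alpha_\lambda e_\lambda U^nPe_{t_\lambda}\in\mathcal V$, and by (4),
$$\operatorname{dist}(f_n,\mathcal V)^2\le\sum_\lambda|\alpha_\lambda|^2\,\|e_{t_\lambda}-Pe_{t_\lambda}\|^2\le(1-\delta^2)\|f_n\|^2 .$$
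Letting $n\to\infty$ gives $\operatorname{dist}(f,\mathcal V)^2\le(1-\delta^2)\|f\|^2$. By density this holds for all $f\in\mathcal H(Y)$. So any $f\in\mathcal H(Y)$ orthogonal to $\mathcal V$ is zero. ∎

**Lemma 2.** *If $\mathcal V$ is stable, then $Z(\mathcal V)$ is an invariant algebraic subset of $\mathbb T^d$.*

*Proof.* The set is periodic because $e_k\mathcal V=\mathcal V$ for $k\in\mathbb Z^d$. It is invariant because, by (1) and (2),
$$\langle e_{S^n\eta},U^nf\rangle=m_n(\eta)\langle e_\eta,f\rangle .$$

It remains to show that, for each $f\in L^2(\mu)$, the condition "$\langle e_{\xi+k},f\rangle=0$ for all $k\in\mathbb Z^d$" defines an algebraic set of $\xi$. Let $\rho$ be the complex measure $\bar f\mu$. Define a measure on $Q=[0,1)^d$ by
$$\rho_\xi(F)=\sum_{j\in\mathbb Z^d}e^{2\pi i\,\xi\cdot j}\rho(F+j)\qquad(F\subset Q\text{ Borel}).$$
Since $\mu$ has compact support, each $\rho_\xi(F)$ is a trigonometric polynomial in $\xi$. Moreover,
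$$\langle e_{\xi+k},f\rangle=\int_Qe^{2\pi i\,k\cdot u}\,e^{2\pi i\,\xi\cdot u}\,d\rho_\xi(u).$$
A measure on the torus is determined by its Fourier coefficients. So these numbers vanish for all $k$ exactly when $\rho_\xi(F)=0$ for all $F$. ∎

**Lemma 3.** *Every nonempty invariant algebraic set $X\subset\mathbb T^d$ contains a coset $a+K$ of an algebraic subgroup $K$, with $a\in\mathbb Q^d$, such that $K$ and $a+K$ are invariant and $S^n(a+K)\subset a+K$ for some $n\geq1$.*

*Proof.* We work in $\mathbb T^d$. Call $\eta$ a *successor* of $\xi$ if $S\eta=\xi$ and $m(\eta)\neq0$. Every point has a successor, because the coefficients in (3) cannot all vanish and $St=0$ in $\mathbb T^d$ for $t\in D$.

*Step 1: an irreducible component.* Pass to a power so that $X$ is $1$-invariant. Then shrink $X$ to a minimal nonempty $1$-invariant algebraic set.

The algebraic set $\{\eta\in X:S\eta\in X\}$ contains all successors of points of $X$. It is therefore nonempty and $1$-invariant, so it equals $X$. Thus $SX\subset X$. Since every point has a successor, $SX=X$.

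Let $V_1,\dots,V_r$ be the irreducible components of $X$. Each $SV_i$ lies in some component $V_{\pi(i)}$. Since $SX=X$, the map $\pi$ is onto, hence a permutation. Passing to a further power, we may assume $SV_i\subset V_i$ for all $i$. (Minimality is not used again.)

Put $V=V_1$. Since $V\subset SX\subset SV\cup V_2\cup\dots\cup V_r$, the set $SV$ is Zariski dense in $V$. Consequently, for every $t$, the Zariski closure of $S(V+t)$ is $V+St$.

*Step 2: its stabilizer.* Let
$$K=\{t:V+t\subset V\}=\bigcap_{y\in V}(V-y).$$
For $t\in K$ the chain $V\supset V+t\supset V+2t\supset\cdots$ stabilizes, so $V+t=V$. Hence $K$ is an algebraic subgroup. The last sentence of Step 1 gives $SK\subset K$. We claim that
$$St\in K,\ \ t\notin K\quad\Longrightarrow\quad m=0\ \text{ on }V+t.\tag{5}$$
Indeed, $S(V+t)\subset V+St=V\subset X$, so by invariance
$$V+t\subset\{m=0\}\cup V_1\cup\dots\cup V_r.$$
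Being irreducible, $V+t$ lies in one of these sets. Suppose $V+t\subset V_i$. Applying $S$ and taking Zariski closures gives $V=V+St\subset V_i$. Then $i=1$, so $t\in K$, a contradiction. This proves (5).

*Step 3: the group generated by $V$.* Let $G$ be the closed subgroup generated by $V$. Then $K\subset V-V\subset G$ and $SG\subset G$.

The finite-dimensional space $E=\operatorname{span}\{v_k:k\in K\}$ is closed under products and complex conjugation. So $\{\xi:v_\xi\in E\}$ is a closed subgroup. It contains $V$: for $\xi\in V$, only the terms with $t\in K$ survive in (3), by (5). Hence it contains $G$.

Given $g\in G$, pick $y\in V$ and write $v_{g-y}$ as a finite sum $\sum_{k\in K}c_kv_k$. Multiplying by $v_{y+t}$ and integrating gives $m(g+t)=\sum_kc_k\,m(y+k+t)$. Since $y+k\in V$, (5) improves to
$$St\in K,\ \ t\notin K\quad\Longrightarrow\quad m=0\ \text{ on }G+t.\tag{6}$$

*Step 4: $G/K$ is finite.* Since $m(0)=1$, no $t$ as in (6) lies in $G$. That is, $S$ is injective on $G/K$.

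The identity component of $G/K$ is a torus. The differential of $S$ on this torus is induced by $S$ on a subquotient of $\mathbb R^d$, so all its eigenvalues have modulus greater than $1$. By (F2), injectivity forces this torus to be trivial. Hence $G/K$ is finite, and some power $S^n$ acts on it as the identity.

Let $g\in G$. By (6) with $t=\eta-g$, every successor $\eta$ of a point of $Sg+K$ lies in $g+K$. Applying this $n$ times shows that $g+K=S^ng+K$ is $n$-invariant. This coset is also mapped into itself by $S^n$.

In particular, this applies to $K$ and to $y+K\subset V$ for any $y\in V$. Finally, $y+K$ is open in $G$, and torsion points are dense in $G$. So $y+K$ contains a rational point $a$. ∎

## 4. Proof of the theorem

Call a subspace *good* if it is stable and is a finite orthogonal sum of spaces $e_a\mathcal H_0$ with $a\in\mathbb Q^d$. The space $\mathcal H_0$ is good, and so is the sum of two orthogonal good spaces.

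We twice use the following observation: if $K,K'$ are subgroups of $\mathbb T^d$ and $a+K'\subset K\setminus\{0\}$, then $K'\subsetneq K$.

**Proposition 4.** *For every invariant algebraic subgroup $K\subset\mathbb T^d$, the space $\mathcal H(K)$ is good.*

*Proof.* By (F1) we may assume the claim for all invariant algebraic subgroups properly contained in $K$. Among the good spaces $\mathcal V$ with $\mathcal H_0\subset\mathcal V\subset\mathcal H(K)$, choose one for which $X=K\cap Z(\mathcal V)$ is minimal. This is possible by Lemma 2 and (F1). Note that $0\notin X$.

Suppose $X\ne\emptyset$. Lemmas 2 and 3 give a coset $a+K'\subset X$. Then $K'\subsetneq K$, so $\mathcal H(K')$ is good.

We claim that $\mathcal W=\mathcal H(a+K')=e_a\mathcal H(K')$ is also good. We only need to show that a power of $U$ preserves it. Passing to a power, assume that $\mathcal H(K')$ is $1$-stable, that $a+K'$ is $1$-invariant, and that $S(a+K')\subset a+K'$.

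Let $\xi\in a+K'$. If $t\in D$ and $m(\xi+t)\neq0$, invariance gives $\xi+t\in a+K'$, so $t\in K'$. By the complex conjugate of (3), $v_{-\xi}$ is therefore a linear combination of the functions
$$v_t=e_{St}\,Ue_{-t},\qquad t\in D\cap K'.$$
These lie in $\mathcal H(K')$, since that space is $1$-stable and $St\in\mathbb Z^d$. Hence
$$Ue_\xi=e_{S\xi}\,v_{-\xi}\in e_{S\xi}\,\mathcal H(K')=\mathcal W,$$
which proves the claim.

Since $a+K'\subset X$, we have $\mathcal W\subset\mathcal H(K)$ and $\mathcal W\perp\mathcal V$. So $\mathcal V\oplus\mathcal W$ is a good space between $\mathcal H_0$ and $\mathcal H(K)$, and $K\cap Z(\mathcal V\oplus\mathcal W)\subset X\setminus\{a\}$. This contradicts minimality.

Thus $X=\emptyset$. Pass to a power for which $K$ is $1$-invariant and $\mathcal V$ is $1$-stable. Lemma 1 gives $\mathcal V=\mathcal H(K)$. ∎

**Proposition 5.** *The space $\mathcal H_0$ has an orthonormal basis $\{e_\lambda\}_{\lambda\in\Lambda_0}$ with $\Lambda_0$ of the form $(*)$.*

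*Proof.* Let $K$ be minimal among the invariant algebraic subgroups of $\mathbb T^d$. The set $K\cap Z(\mathcal H_0)$ does not contain $0$. It must be empty, since otherwise Lemmas 2 and 3 would give a smaller invariant algebraic subgroup. Therefore the open set
$$O=\{\xi\in\mathbb R^d:\ \xi\notin K\ \text{ or }\ \langle e_\xi,1\rangle\ne0\}$$
satisfies $O+\mathbb Z^d=\mathbb R^d$. It also contains $0$. By compactness of $\mathbb T^d$, there is a compact $C\subset O$ with $0\in C$ and $C+\mathbb Z^d=\mathbb R^d$.

Since $\sum_{j\ge1}\|S^{-nj}\|\to0$ as $n\to\infty$, we can choose $n$ such that $K$ is $n$-invariant and
$$C+S^{-n}C+S^{-2n}C+\cdots\subset O .$$
Replace each element of $L_n$ by a vector of $-S^nC$ congruent to it modulo $S^n\mathbb Z^d$, keeping $0$ fixed. Call the resulting set $L'$. The Hadamard matrix is unchanged, so $(R^n,B_n,L')$ is a Hadamard triple. Rename it $(R,B,L)$. Now $K$ is $1$-invariant, $T\subset O$, and the set $(*)$ is the increasing union $\Lambda_0=\bigcup_pL_p$.

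The functions $e_\lambda$, $\lambda\in\Lambda_0$, are orthonormal, by (4) for each power with $f=g=1$. Let $\mathcal V=\mathcal H(\Lambda_0)$, so that $\mathcal V\subset\mathcal H_0\subset\mathcal H(K)$. For $\ell\in L$ we have $e_\ell U\mathcal V\subset\mathcal V$, because $e_\ell Ue_\lambda=e_{\ell+S\lambda}$.

Since $1\in\mathcal V$ and $T\subset O$, we have $K\cap T\cap Z(\mathcal V)=\emptyset$. Lemma 1 gives $\mathcal V=\mathcal H(K)$, and hence $\mathcal V=\mathcal H_0$. ∎

**Proof of the Theorem.** Proposition 4 with $K=\mathbb T^d$ gives a finite set $A\subset\mathbb Q^d$ such that
$$L^2(\mu)=\bigoplus_{a\in A}e_a\mathcal H_0 .$$
Multiplication by $e_a$ is unitary. So, by Proposition 5, $\{e_{a+\lambda}:a\in A,\ \lambda\in\Lambda_0\}$ is an orthonormal basis of $L^2(\mu)$. ∎
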